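\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\tth}{\tilde\theta}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\allowdisplaybreaks

\title[Multi-component higher-order $q$-Painlev\'e equations]{Multi-component generalizations of the $A_6^{(1)}$- and $A_4^{(1)}$-surface type $q$-Painlev\'e equations with an additional affine Weyl group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Nakazono's two families of higher-order $q$-Painlev\'e equations, with their symmetries and Lax pairs, to $m\times m$ matrix unknowns. The symmetry group acquires a new factor $W(A_{m-1}^{(1)})$, which commutes with the time evolution and shifts its conserved eigenvalues. For the first member of the $A_4^{(1)}$ family we obtain a faithful birational action of $W(A_4^{(1)})\times W(A_{m-1}^{(1)})$, extended by all automorphisms of the $A_4^{(1)}$ diagram.
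\end{abstract}
\maketitle

\section{Introduction}
Let $N$ and $m$ be positive integers, and let $n=2N$ or $n=2N+1$. We study the following system for matrices $F_1,\dots,F_n\in GL_m(\bbC)$:
\begin{equation}\label{system}
 \overline{F}_i+C_i^2F_i^{-1}
 =\begin{cases}
 \dfrac{t_i}{t_{i+1}}\left(C_i^2F_{i+1}+\overline{F}_{i+1}^{\,-1}\right)&\text{if } i=1,\dots,n-1,\\[1em]
 C_nt_n\,\bF^{-1}&\text{if } i=n.
 \end{cases}
\end{equation}
Here $\bF=F_n\cdots F_1$ and $C_i=C^{(-1)^i}$. The parameters $t_1,\dots,t_n,C,p$ are nonzero scalars, with $C=1$ when $n$ is even, and they evolve by
\[
 \overline{t}_i=pt_i,\qquad \overline{C}=C^{-1},\qquad \overline{p}=p.
\]
We call the system $q$P$^{(N,m)}(A_6^{(1)})$ if $n=2N$ and $q$P$^{(N,m)}(A_4^{(1)})$ if $n=2N+1$. No commutation relation is imposed on the $F_i$. They are taken up to the changes of basis
\begin{equation}\label{basis}
 F_i\mapsto hF_ig^{-1}\ \ (i\text{ odd}),\qquad F_i\mapsto gF_ih^{-1}\ \ (i\text{ even}),
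\end{equation}
where $g,h\in GL_m(\bbC)$, and $g=h$ when $n$ is even.

The eigenvalues $\ka_1,\dots,\ka_m$ of the generalized commutator
\begin{equation}
 K=(F_n\cdots F_1)(F_1\cdots F_n)^{-1}
\end{equation}
have product $1$ and are conserved (\S\ref{sec:old}). We count them among the parameters and write $\cX$ for the space of variables and parameters. For fixed parameters the system has order $(2N-1)m^2-m+2$ (\S\ref{sec:space}).

For $m=1$ we recover the systems $q$P$^{(2N)}(A_6^{(1)})$ and $q$P$^{(2N)}(A_4^{(1)})$ of Nakazono \cite{N1}. In the notation of that paper, $t_{i+1}/t_i=a_i^n$ and
\begin{equation}\label{dictionary}
\begin{aligned}
 n=2N:&\quad t_n=t\prod_{k=1}^{n-1}a_k^k;\\
 n=2N+1:&\quad t_n=-t\prod_{k=1}^{n-1}a_k^k,\quad C=c^{1-2N},\quad G_i=c^{2(-1)^{i-1}}F_iF_{i+1}.
\end{aligned}
\end{equation}
In particular, $N=m=1$ gives a $q$-Painlev\'e II and a $q$-Painlev\'e V equation.

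\subsection{Main results}
We state three theorems on symmetries, in which $m\geq2$, and one on the Lax pair.

\begin{theorem}\label{thm:even}
For $n=2N$, the group
\[
 W(A_{m-1}^{(1)})\rtimes\widetilde W\big((A_{2N-1}\rtimes A_1)^{(1)}\big)
\]
acts faithfully and birationally on $\cX$, and its second factor contains the time evolution \eqref{system}. The first factor commutes with the time evolution and fixes $t_i$, $C$ and $p$. It induces exactly the maps
\begin{equation}\label{kappashift}
 \ka_a\mapsto p^{2k_a}\ka_{\tau(a)},\qquad \tau\in\mathfrak S_m,\quad k_a\in\bbZ,\quad k_1+\dots+k_m=0.
\end{equation}
\end{theorem}
\begin{proof}
See \S\ref{sec:proof12}.
\end{proof}

\begin{theorem}\label{thm:odd}
For $n=2N+1$, the same assertions hold for the group
\[
 W(A_{m-1}^{(1)})\rtimes\widetilde W\big((A_{2N}\rtimes A_1)^{(1)}\times A_1^{(1)}\big).
\]
\end{theorem}
\begin{proof}
See \S\ref{sec:proof12}.
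\end{proof}

\begin{theorem}\label{thm:full}
Let $n=3$, and adjoin fourth roots of the monomials \eqref{roots} to the parameters. The action in Theorem \ref{thm:odd} extends to a faithful birational action of
\[
 \big(W(A_4^{(1)})\times W(A_{m-1}^{(1)})\big)\rtimes\mathrm{Aut}(A_4^{(1)}),
\]
where $\mathrm{Aut}(A_4^{(1)})$ is the dihedral group of order ten.
\end{theorem}
\begin{proof}
See \S\ref{sec:proof3}.
\end{proof}

\begin{remark}
The groups $\widetilde W$ in Theorems \ref{thm:even} and \ref{thm:odd} are those found for the scalar systems in \cite{N1} and \cite{N2}, respectively. Their elements that fix $p$ commute with $W(A_{m-1}^{(1)})$. The others invert $p$ and reflect its Dynkin diagram. The new factor is absent for $m=1$, and we claim no new symmetry of the scalar systems.

For $n=2$ the group of \cite{N1} is already Sakai's symmetry group of the $A_6^{(1)}$-surface. Thus both second-order equations have generalizations of order $m^2-m+2$ that keep their whole symmetry group and gain $W(A_{m-1}^{(1)})$.
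\end{remark}

Define $2m\times2m$ matrices by
\begin{equation}\label{LD}
 L(F,t)=\begin{pmatrix}xF/t&-1\\1&-xF^{-1}/t\end{pmatrix},\qquad
 D(H,c)=\begin{pmatrix}xH&-c^{-1}\\c&0\end{pmatrix},
\end{equation}
and put $L_i=L(F_i,t_i)$, $D=D(\bF^{-1},C)$ and $\cA=DL_n\cdots L_1$.

\begin{theorem}\label{thm:lax}
If the $t_i^2$ are distinct, then \eqref{system} is equivalent to the compatibility condition of
\begin{equation}\label{laxpair}
 \Psi(px)=\cA(x)\Psi(x),\qquad \overline\Psi(px)=\overline D(x)\Psi(x).
\end{equation}
Moreover, every element of the groups in Theorems \ref{thm:even} and \ref{thm:odd} that fixes $p$ acts on the first equation by a gauge transformation rational in $x$.
\end{theorem}
\begin{proof}
See \S\ref{sec:lax}.
\end{proof}

\subsection{Background}
Sakai \cite{S} classified the second-order discrete Painlev\'e equations by rational surfaces and described their symmetry groups. A basic source of higher-order equations is the action of $W(A_{k-1}^{(1)})\times W(A_{l-1}^{(1)})$ due to Kajiwara, Noumi and Yamada \cite{KNY}. Masuda, Okubo and Tsuda \cite{MOT} added to it a third factor $W(A_{\gcd(k,l)-1}^{(1)})$.

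Nakazono \cite{N1} obtained the scalar systems by periodic reduction of lattice equations. He expected their symmetries to admit a similar extension and proposed multi-component systems as a way to find it. He later added the factor $A_1^{(1)}$ in the scalar case $n=2N+1$ \cite{N2}. Theorems \ref{thm:even} and \ref{thm:odd} carry out the multi-component extension for both families. They raise the rank of the lattice of commuting time evolutions from $2N$ to $2N+m-1$, and from $2N+2$ to $2N+m+1$.

Several non-commutative $q$-Painlev\'e equations are known. Doliwa \cite{D} derived a $q$-Painlev\'e VI equation from the non-commutative lattice modified KdV equation, whose consistency goes back to Bobenko and Suris \cite{BS}. Kawakami \cite{K1,K2} constructed $q$-analogues of the matrix Painlev\'e VI and V systems. Bobrova gave non-commutative equations of surface types $A_3^{(1)}$ to $A_7^{(1)}$ \cite{B1}, and a hierarchy with symmetry of type $D$ \cite{B2}. In \cite{B2} the relations among diagram automorphisms are established for central commutators. In these works the commutator, where it appears, is a fixed datum. To our knowledge, an affine Weyl group that shifts its spectrum and commutes with a Sakai group has not been given before.

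We use three known ideas.
\begin{itemize}
\item Shifting exponents by gauge transformations, and deducing relations from their uniqueness, is the method of connection preserving deformations \cite{JS,Bo}. Factorized Lax matrices are treated in \cite{OR}, and a general geometric theory in \cite{R}.
\item Our new generator $\si_0$ has the form of a binary Darboux transformation. The work lies in showing that it preserves the family \eqref{LD} and commutes with reflections that are not gauge transformations.
\item The map $\rho$ in \S\ref{sec:proof3} is a form of Kontsevich's non-commutative map of period five \cite{Ko}.
\end{itemize}

\subsection{Notation and Terminology}
\begin{itemize}
\item A scalar in a matrix formula stands for a scalar matrix, and $\Sigma=\diag(I_m,-I_m)$.
\item Transformations are maps of points, and in a product the right factor acts first. The convention of \cite{N1,N2}, where they act on functions, reverses products.
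\item A prime marks the image under the transformation being discussed. Quantities not mentioned in its definition are fixed.
\item Pairs $(p,\cA)$ and $(p,\cA')$ are \emph{equivalent} if $\cA'(x)R(x)=R(px)\cA(x)$ for some $R\in GL_{2m}(\bbC(x))$.
\item Parameters are \emph{generic} if $t_1,\dots,t_n,p,\ka_1,\dots,\ka_{m-1}$, together with $C$ when $n$ is odd, are multiplicatively independent.
\end{itemize}

\subsection{Outline of the paper}
In \S\ref{sec:linear} we prove a rigidity property of $\cA$ and construct the generators. Their relations are determined in \S\ref{sec:sym}, and the Lax pair is verified in \S\ref{sec:lax}. We close with some questions in \S\ref{sec:end}.

\section{A linear $q$-difference system and its transformations}\label{sec:linear}

\subsection{The phase space}\label{sec:space}
Let $\cM$ be the variety of tuples $(F_i;t_i,C,p,\ka_a)$ in which $\ka_1,\dots,\ka_m$ are distinct and are the eigenvalues of $K$. We define $\cX$, up to birational equivalence, by the field of rational functions on $\cM$ invariant under \eqref{basis}.

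\begin{lemma}\label{lem:space}
The variety $\cM$ is irreducible, and its points with generic parameters are Zariski dense. A general fibre of $\cX$ over the parameters has dimension $(2N-1)m^2-m+2$.
\end{lemma}
\begin{proof}
Forgetting the $\ka_a$ makes $\cM$ an unramified $\mathfrak S_m$-cover of a smooth irreducible variety. Its components are therefore disjoint, and $\mathfrak S_m$ permutes them transitively.

Let $k$ be the field of symmetric rational functions on the torus $\prod\ka_a=1$. Over an infinite field, every matrix of determinant $1$ is a commutator of two invertible matrices \cite{T}. So the companion matrix of $\prod(\lambda-\ka_a)$ equals $F_2F_1F_2^{-1}F_1^{-1}$ for some $F_1,F_2\in GL_m(k)$. Taking $F_3=\dots=F_n=1$ gives an irreducible $\mathfrak S_m$-stable subvariety of $\cM$ that dominates the parameter torus. Hence $\cM$ is irreducible, and its points with non-generic parameters lie in countably many proper subvarieties.

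The stabilizer of a general point under \eqref{basis} consists of scalars. General orbits thus have dimension $m^2-1$ for even $n$ and $2m^2-1$ for odd $n$. Subtracting this from $nm^2-(m-1)$ gives the dimension.
\end{proof}

\subsection{Rigidity of the linear system}
We have $\det D=1$ and $\det L(F,t)=(1-x^2/t^2)^m$. Also
\begin{equation}\label{rank}
 L(F,t)\big|_{x=t}=\begin{pmatrix}F\\1\end{pmatrix}\begin{pmatrix}1&-F^{-1}\end{pmatrix}.
\end{equation}
Put $\ka=\diag(\ka_1,\dots,\ka_m)$ and
\[
 \Lambda(x)=(t_1\cdots t_n)^{-1}\diag\big(x^{n+1},\,(-1)^nx^{n-1}\ka\big).
\]

\begin{lemma}\label{lem:formal}
Assume that the parameters are generic, and write $K=U\ka U^{-1}$.
\begin{enumerate}
\item A matrix $\Omega$ over $\bbC((1/x))$ satisfying $\Lambda(x)\Omega(x)=\Omega(px)\Lambda(x)$ is constant and block diagonal.
\item There is a unique matrix $W$ over $\bbC[[1/x]]$ with $W(\infty)=\diag(1,U)$ and $\cA(x)W(x)=W(px)\Lambda(x)$. It satisfies $W(-x)=\Sigma W(x)\Sigma$.
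\end{enumerate}
\end{lemma}
\begin{proof}
(1) Comparing degrees shows that the off-diagonal blocks vanish. A term $x^k$ in a diagonal block requires $p^k=1$ or $p^k=\ka_a/\ka_b$, so $k=0$.

(2) Let $B=t_1\cdots t_nx^{-n-1}\cA$. Multiplying the leading terms of the factors of $\cA$, and those of their inverses, gives
\begin{equation}\label{leading}
 B=\diag(1,0)+O(x^{-1}),\qquad
 B^{-1}=(-1)^nx^2\big(\diag(0,K^{-1})+O(x^{-1})\big).
\end{equation}
The gauge transformation by $1+wx^{-k}$ adds $B(\infty)w-p^{-k}wB(\infty)$ to the coefficient of $x^{-k}$ in $B$. This map is bijective on off-diagonal blocks, so we can remove those blocks order by order. By \eqref{leading}, the remaining blocks are $1+O(x^{-1})$ and $(-1)^nx^{-2}(K+O(x^{-1}))$. For $k\geq1$ and $M=1$ or $K$, the map $w\mapsto Mw-p^{-k}wM$ is bijective. The higher terms of these blocks can therefore be removed too, which proves existence.

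Uniqueness follows from (1). The parity follows from uniqueness, because $\cA(-x)=(-1)^{n+1}\Sigma\cA(x)\Sigma$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that two points of $\cM$ have the same generic parameters, and that $\cA'(x)R(x)=R(px)\cA(x)$ with $R\in GL_{2m}(\bbC(x))$. Then $R$ is a constant matrix $\diag(g,h)$, and the points are related by \eqref{basis}.
\end{lemma}
\begin{proof}
If $x_0\neq\pm t_i$ for all $i$, then $R$ is regular at $x_0$ exactly when it is regular at $px_0$. An orbit $p^\bbZ x_0\subset\bbC^*$ contains at most one of the points $\pm t_i$. A pole in $\bbC^*$ would therefore produce infinitely many poles, so there is none.

If $R$ has order $k$ at $0$, then $p^k$ is a ratio of two eigenvalues of $\cA(0)=\cA'(0)$. These ratios lie in $\{\pm1,C^{\pm2}\}$, so $k=0$. At infinity, Lemma \ref{lem:formal}(1) applies to $W'^{-1}RW$ and shows that $R$ is regular with block diagonal value. Hence $R=\diag(g,h)$. For even $n$ we have $\cA(0)=\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which forces $g=h$.

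The change \eqref{basis} conjugates $\cA$ by $\diag(g,h)$, so we may assume $\cA'=\cA$. By \eqref{rank}, the kernel of $\cA(t_1)$ is the graph of $F_1$. Thus $F_1'=F_1$. Cancel $L_1$ and repeat.
\end{proof}

\subsection{Transformations preserving the spectrum of $K$}\label{sec:old}
Put $t_{n+1}=t_1/p$ and $F_{n+1}=Ct_{n+1}\bF^{-1}-C^2F_1^{-1}$. For $1\le i<n$, put $y_i=F_iF_{i+1}$ and $\varphi_i=(t_i-t_{i+1}y_i)(t_{i+1}-t_iy_i)^{-1}$. Define
\begin{align*}
 s_i:\ &F_i'=\varphi_iF_i,\quad F_{i+1}'=F_{i+1}\varphi_i^{-1},\quad t_i\leftrightarrow t_{i+1};\\
 \pi:\ &F_j'=F_{j+1},\quad t_j'=t_{j+1},\quad C'=C^{-1};\\
 w_1:\ &F_j'=F_{n+1-j}^{T},\quad t_j'=t_{n+1-j}/p,\quad C'=C^{-1},\quad p'=p^{-1},\quad \ka_a'=\ka_{m+1-a}.
\end{align*}
For odd $n$ and $C^2\ne p$, the linear equations
\begin{equation}\label{Z}
 F_i^{(-1)^{i-1}}=t_i(Z_{i-1}+Z_i)\quad(1\le i\le n),\qquad Z_n=-pC^{-2}Z_0
\end{equation}
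have a unique solution. So $Z_0,\dots,Z_{n-1}$ are birational coordinates, and we define
\[
 \mu_1:\ Z_i'=Z_i^{-1},\quad C'=p/C.
\]

\begin{lemma}\label{lem:old}
These are birational maps of $\cM$, and they descend to $\cX$. The maps $s_i$, $\pi$ and $\mu_1$ preserve the equivalence class of $(p,\cA)$. The map $w_1$ sends it to the class of $(p^{-1},\cA^T)$. The time evolution \eqref{system} is $\pi^{-n}$.
\end{lemma}
\begin{proof}
All four formulas send orbits of \eqref{basis} to orbits. The maps $s_i$, $w_1$ and $\mu_1$ are involutions.

\emph{The map $s_i$.} It fixes $F_{i+1}F_i$ and $y_i$, and hence $K$. It also fixes
\[
 L_{i+1}L_i=\frac1{t_it_{i+1}}\begin{pmatrix}x^2F_{i+1}F_i&xF_i^{-1}(t_{i+1}-t_iy_i)\\x(t_{i+1}y_i-t_i)F_{i+1}^{-1}&x^2y_i^{-1}\end{pmatrix}-1,
\]
so $\cA'=\cA$.

\emph{The map $\pi$.} Suppose that $tH=cF^{-1}+c^{-1}\hat F$ and $t\hat H=c^{-1}F+c\hat F^{-1}$. Then $HF=\hat F\hat H$, and multiplying out gives
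\begin{equation}\label{exchange}
 D(H,c^{-1})L(F,t)=L(\hat F,t)D(\hat H,c).
\end{equation}
Take $(\hat F,\hat H,c,t)=(F_1,\bF^{-1},C,t_{n+1})$. Then $F=F_{n+1}$ and $H=\bF'^{-1}$, so $\cA'(x)L_1(x)=L_1(px)\cA(x)$. With $G=F_n\cdots F_2$ we have $F_1F_{n+1}=Ct_{n+1}G^{-1}-C^2$. This recovers $F_1$ from the image point. It also shows that $F_1F_{n+1}$ commutes with $G$, whence $K'=F_1^{-1}KF_1$.

Now put $H_n=\bF^{-1}$ and $t_iH_{i-1}=C_i^{-1}F_i+C_i\overline F_i^{\,-1}$. The $i$th equation of \eqref{system} reads
\begin{equation}\label{Hform}
 t_iH_i=C_iF_i^{-1}+C_i^{-1}\overline F_i,
\end{equation}
and by \eqref{exchange} it gives
\begin{equation}\label{step}
 D(H_i,C_i^{-1})L_i=L(\overline F_i,t_i)D(H_{i-1},C_i),\qquad H_iF_i=\overline F_iH_{i-1}.
\end{equation}
For $i=n,\dots,1$ these are $n$ successive applications of $\pi^{-1}$. Each deletes the last entry $(F_i,t_i)$ and inserts $(\overline F_i,pt_i)$ in front.

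\emph{The map $w_1$.} Here $K'$ is conjugate to $K^T$. With $\mathcal L=L_n\cdots L_1$, the definitions give
\[
 \Sigma\cA'(x)\Sigma=\big(\mathcal L(px)D(x)\big)^T=\big(\mathcal L(px)\cA(x)\mathcal L(x)^{-1}\big)^T.
\]
The operation $(p,\cA)\mapsto(p^{-1},\cA^T)$ respects equivalence, with $R(x)$ replaced by $(R(px)^T)^{-1}$. The claim follows.

\emph{The map $\mu_1$.} With $e=(-1)^i$, equation \eqref{Z} gives
\[
 F_i'=Z_i^{e}F_iZ_{i-1}^{e}=Z_{i-1}^{e}F_iZ_i^{e}.
\]
Hence $\bF'=Z_n^{-1}\bF Z_0^{-1}$ and $K'=Z_0^{-1}KZ_0$. Put
\[
 V_i=\begin{pmatrix}Z_i&-1/x\\0&-Z_i^{-1}\end{pmatrix}\ (i\text{ even}),\qquad
 V_i=\begin{pmatrix}Z_i^{-1}&0\\1/x&-Z_i\end{pmatrix}\ (i\text{ odd}).
\]
Multiplying out with these formulas gives $L_i'V_{i-1}=V_iL_i$ and $D'V_n=V_0(px)D$. Thus $\cA'V_0=V_0(px)\cA$.
\end{proof}

\subsection{Transformations shifting the spectrum of $K$}
Let $m\ge2$. For $1\le a<m$, let $\si_a$ exchange $\ka_a$ and $\ka_{a+1}$.

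To define $\si_0$, choose a nonzero column $u_0$ and a nonzero row $v_0$ with $Ku_0=\ka_1u_0$ and $v_0K=\ka_mv_0$, and put $\varepsilon=\ka_1/(p^2\ka_m)$. Define columns $u_i,\xi_i$, rows $v_i,\eta_i$ and scalars $\theta_i$ by the following relations, where $1\le i\le n$:
\begin{subequations}\label{data}
\begin{align}
 &u_i=F_i^{-1}u_{i-1},&&v_i=v_{i-1}F_i,\\
 &F_i\xi_{i-1}=t_iu_{i-1}-\xi_i,&&\xi_n=\ka_1C^{-1}u_0,\\
 &\eta_iF_i=-\eta_{i-1}-t_iv_i,&&\eta_0=-pCv_0\bF,\\
 &\theta_i=\theta_{i-1}-t_iv_i\xi_{i-1},&&\theta_n=\varepsilon(\theta_0+\eta_0\xi_0).
\end{align}
\end{subequations}
Note that $v_iu_i=0$. The last line determines the $\theta_i$ through
\begin{equation}\label{theta0}
 (1-\varepsilon)\theta_0=\sum_{i=1}^nt_iv_i\xi_{i-1}-\varepsilon pC\,v_0\bF\xi_0.
\end{equation}
Put $\tth_i=\theta_i+\eta_i\xi_i$ and define
\begin{equation}\label{sigma0}
 \si_0:\quad F_i'=F_i-t_i\left(\frac{\xi_iv_i}{\theta_i}+\frac{u_{i-1}\eta_{i-1}}{\tth_{i-1}}\right),\qquad
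 \ka_1'=p^2\ka_m,\quad \ka_m'=p^{-2}\ka_1.
\end{equation}
The formula does not depend on the scaling of $u_0$ and $v_0$, and it is equivariant under \eqref{basis}.

\begin{lemma}
None of the $\theta_i$ and $\tth_i$ vanishes identically on $\cM$.
\end{lemma}
\begin{proof}
The coefficient of $t_1$ in $v_0\bF\xi_0$ is $v_0Gu_0$, where $G=F_n\cdots F_2$. Suppose that it vanishes on $\cM$. Since $\cM$ contains every ordering of the eigenvalues, $G$ is then diagonal in an eigenbasis of $K$, so $GK=KG$ identically. For $F_3=\dots=F_n=1$ this says that $F_2$ commutes with all its conjugates, which is false. Hence $v_0\bF\xi_0\not\equiv0$.

Fix general values of everything except $p$. The factor $1-\varepsilon$ vanishes at two opposite values of $p$, and the right side of \eqref{theta0} cannot vanish at both. So $\theta_0$ has a pole. Each $\theta_i$ and $\tth_i$ differs from $\theta_0$ by a polynomial in $p$, and therefore has a pole too.
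\end{proof}

\begin{lemma}\label{lem:sigma}
The map $\si_0$ is a dominant rational map of $\cM$ that preserves the equivalence class of $(p,\cA)$. Moreover,
\begin{equation}\label{inverse}
 F_i'^{-1}=F_i^{-1}-t_i\left(\frac{u_i\eta_i}{\tth_i}+\frac{\xi_{i-1}v_{i-1}}{\theta_{i-1}}\right).
\end{equation}
\end{lemma}
\begin{proof}
We work at a point with generic parameters where all $\theta_i$ and $\tth_i$ are nonzero.

\emph{Step 1: the data \eqref{data} are coefficients of the formal solution.}
In Lemma \ref{lem:formal}, choose $U$ so that $u_0$ is its first column and $v_0$ is the last row of $U^{-1}$. Put $W_0=W$, and define $W_1,\dots,W_n$ by the first of the equations
\begin{equation}\label{Wi}
 L_iW_{i-1}=(x/t_i)W_i\Sigma,\qquad DW_n=W_0(px)\diag(x,\ka/x).
\end{equation}
The second then follows from $\cA W=W(px)\Lambda$. Each $W_i$ lies in $GL_{2m}(\bbC[[1/x]])$ and has the parity of $W$. Let $\psi_i$ be column $m+1$ of $W_i$, and let $\chi_i$ be row $2m$ of $W_i^{-1}$. By parity they have the form
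\[
 \psi_i=\begin{pmatrix}\xi_ix^{-1}+\xi_i^{(3)}x^{-3}+\cdots\\u_i+u_i^{(2)}x^{-2}+\cdots\end{pmatrix},\qquad
 \chi_i=\big(\eta_ix^{-1}+O(x^{-3}),\ v_i+O(x^{-2})\big).
\]
We check that these coefficients, with $\theta_i=v_iu_i^{(2)}$, satisfy \eqref{data}.

Expand $L_i\psi_{i-1}=-(x/t_i)\psi_i$ and $\chi_iL_i=-(x/t_i)\chi_{i-1}$. This gives the four vector recursions and $u_i^{(2)}=F_i^{-1}u_{i-1}^{(2)}-t_i\xi_{i-1}$. The latter gives the recursion for $\theta_i$. The first block of $\chi_0(px)D=(\ka_m/x)\chi_n$ gives $\eta_0=-pCv_0\bF$. Finally, $D\psi_n=(\ka_1/x)\psi_0(px)$ gives
\[
 C\xi_n=\ka_1u_0,\qquad C\xi_n^{(3)}=\ka_1p^{-2}u_0^{(2)},\qquad
 \bF^{-1}\xi_n^{(3)}-C^{-1}u_n^{(2)}=\ka_1p^{-1}\xi_0.
\]
Multiplying the last equation by $Cv_n=C\ka_m^{-1}v_0\bF$ yields $\varepsilon\theta_0-\theta_n=-\varepsilon\eta_0\xi_0$, as required.

\emph{Step 2: the gauge matrices.}
Put $\alpha_i=\left(\begin{smallmatrix}\xi_i\\xu_i\end{smallmatrix}\right)$, $\beta_i=(\eta_i,xv_i)$ and
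\[
 R_i=\diag\Big(1+\frac{\xi_i\eta_i}{\theta_i},\,1\Big)\Big(1-\frac{\alpha_i\beta_i}{\tth_i}\Big)
 =\begin{pmatrix}1&-x\xi_iv_i/\theta_i\\-xu_i\eta_i/\tth_i&1-x^2u_iv_i/\tth_i\end{pmatrix}.
\]
Then $R_i(0)=1$. Since $\beta_i\alpha_i=\eta_i\xi_i$, we also have $\det R_i=1$.

Let $E$ be the diagonal matrix with $x^2$ in position $m+1$, $x^{-2}$ in position $2m$, and $1$ elsewhere. We claim that $W_i'=R_iW_iE$ lies in $GL_{2m}(\bbC[[1/x]])$. Since $\beta_i=x\chi_i+O(x^{-1})$, we have
\[
 \beta_iW_i=(0,\dots,0,x)+O(x^{-1}).
\]
So the last column of $R_iW_i$ is $O(x^2)$ and the others are $O(1)$. Furthermore $\beta_i\psi_i=\tth_i/x+O(x^{-3})$ and $\psi_i=\alpha_i/x+O(x^{-2})$, so $R_i\psi_i=O(x^{-2})$. Thus $W_i'=O(1)$, and $\det W_i'=\det W_i$ proves the claim. By parity, $W_i'(\infty)$ is block diagonal. Call its upper block $\omega_i$.

\emph{Step 3: the new factors have the form \eqref{LD}.}
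Put $L_i'=R_iL_iR_{i-1}^{-1}$ and $D'=R_0(px)DR_n^{-1}$. These are polynomials in $x$ with the same constant terms as $L_i$ and $D$. Together with the $W_i'$ they satisfy \eqref{Wi}, with $\ka$ replaced by
\[
 \hat\ka=\diag(p^{-2}\ka_1,\ka_2,\dots,\ka_{m-1},p^2\ka_m).
\]
Hence they have degree one. The coefficient of $x$ in $t_iL_i'$ has the form $\diag(F_i',-M_i)$, where $F_i'=\omega_i\omega_{i-1}^{-1}$. The matrix $L_i'(t_i)$ has rank $m$, which forces $M_i=F_i'^{-1}$. The coefficient of $x$ in $D'$ is $\diag(\omega_0\omega_n^{-1},0)=\diag(\bF'^{-1},0)$. Therefore
\[
 L_i'=L(F_i',t_i),\qquad D'=D(\bF'^{-1},C),\qquad \cA'R_0=R_0(px)\cA.
\]
The two diagonal blocks of $L_i'R_{i-1}=R_iL_i$ give \eqref{sigma0} and \eqref{inverse}. Comparing \eqref{leading} for $\cA'$ with its formal solution $W_0'$ shows that $K'$ is conjugate to $\hat\ka$. So $\si_0$ maps into $\cM$.

\emph{Step 4: dominance.}
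Suppose that a second point, with gauge matrix $\check R_0$, has the same image. It has the same parameters as our point, and their Lax matrices are related by $\check R_0^{-1}R_0$. This matrix equals $1$ at $x=0$, so the points coincide by Lemma \ref{lem:rigid}. Thus $\si_0$ has a fibre of dimension zero. As $\cM$ is irreducible, $\si_0$ is dominant.
\end{proof}

\section{Symmetries of $q$P$^{(N,m)}(A_6^{(1)})$ and $q$P$^{(N,m)}(A_4^{(1)})$}\label{sec:sym}

\subsection{Proof of Theorems \ref{thm:even} and \ref{thm:odd}}\label{sec:proof12}
The maps of \S\ref{sec:linear} are dominant, so they can be composed.

\begin{lemma}\label{lem:words}
A word in $s_i$, $\pi^{\pm1}$, $w_1$, $\mu_1$ and $\si_a$ that acts trivially on the parameters is the identity of $\cX$. This also holds for $m=1$, without the $\si_a$.
\end{lemma}
\begin{proof}
The word fixes $p$, so it contains $w_1$ an even number of times. By Lemmas \ref{lem:old} and \ref{lem:sigma}, it preserves the equivalence class of $(p,\cA)$. By Lemma \ref{lem:rigid}, each point of its domain with generic parameters stays in its own orbit under \eqref{basis}. Such points are dense.
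\end{proof}

In particular $\si_0^2=1$, so $\si_0$ is birational on $\cX$. The group generated by our maps is isomorphic to the group they induce on the parameters, and we can read off its structure there.

The maps $\si_0,\dots,\si_{m-1}$ induce the group \eqref{kappashift}, which is $W(A_{m-1}^{(1)})$. They commute with $s_i$, $\pi$ and $\mu_1$, and so with the time evolution $\pi^{-n}$. Also $w_1\si_aw_1=\si_{-a}$, with indices modulo $m$.

The action of $\mathcal G=\ang{s_1,\dots,s_{n-1},\pi,w_1}$ on the $\ka_a$ is determined by its action on $p$. Hence $\mathcal G$ does not depend on $m$. It is $(\bbZ^n\rtimes\mathfrak S_n)\rtimes\ang{w_1}$, where $\bbZ^n$ multiplies the $t_i$ by powers of $p$. For $m=1$, the formula for $\pi$ reads
\[
 F_1\cdots F_{n+1}+C^2F_2\cdots F_n=Ct_{n+1},
\]
and \eqref{dictionary} turns $s_i,\pi,w_1$ into the generators with the same names in \cite[\S3]{N1}. Thus $\mathcal G\cong\widetilde W((A_{n-1}\rtimes A_1)^{(1)})$.

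For odd $n$, put $\mu_0=\pi\mu_1\pi^{-1}$. It sends $C$ to $(pC)^{-1}$, so $\ang{\mu_0,\mu_1}\cong W(A_1^{(1)})$. This group commutes with $s_i$, $w_1$ and $\pi^2$, and $\pi$ exchanges its generators. It meets $\mathcal G$ trivially, because its nontrivial elements send $C$ to $p^kC^{\pm1}$ with $k\ne0$. Therefore $\ang{\mathcal G,\mu_1}$ is the group $\widetilde W((A_{2N}\rtimes A_1)^{(1)}\times A_1^{(1)})$ of \cite{N2}.

Finally, an element of $\mathcal G$ or $\ang{\mathcal G,\mu_1}$ that fixes $p$ fixes every $\ka_a$. So these groups meet $W(A_{m-1}^{(1)})$ trivially, and both theorems follow.

\subsection{Proof of Theorem \ref{thm:full}}\label{sec:proof3}
Let $n=3$. Introduce the root variables
\begin{equation}\label{roots}
 b_0=\frac{t_1}{Ct_2t_3},\quad b_1=\frac{t_2^2}{t_1^2},\quad b_2=\frac{t_3^2}{t_2^2},\quad
 b_3=\frac{t_1t_2}{pCt_3},\quad b_4=\frac{C^2}{p},
\end{equation}
with indices modulo $5$. We use the $b_j^{1/4}$ as parameters by setting
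\begin{gather*}
 p=(b_0b_1b_2b_3b_4)^{-1/2},\qquad C=(pb_4)^{1/2},\\
 t_3=(b_0b_1^{1/2}C)^{-1},\qquad t_2=b_2^{-1/2}t_3,\qquad t_1=b_1^{-1/2}t_2.
\end{gather*}
Each map below acts on the $b_j$ by monomials, and we let it act on the $b_j^{1/4}$ by the same monomials. The relations of \S\ref{sec:proof12} remain valid.

By \eqref{basis} we may take
\[
 F_1=(t_1/t_2)X,\qquad F_2=1,\qquad F_3=(t_3/t_2)Y.
\]
The pair $(X,Y)$ is defined up to simultaneous conjugation, and $K=YXY^{-1}X^{-1}$. Put $r_1=s_1$, $r_2=s_2$ and $r_4=\mu_1$, and introduce three new maps $r_0$, $r_3$ and $\rho$. Apart from $r_4$, they act on $(X,Y)$ as follows:
\begin{align*}
 r_0&:\ (b_0X,\,Y),&
 r_1&:\ \big(X/b_1,\,(1-X/b_1)(1-X)^{-1}Y\big),\\
 r_3&:\ (X,\,Y/b_3),&
 r_2&:\ \big((1-b_2Y)(1-Y)^{-1}X,\,b_2Y\big),\\
 w_1&:\ (Y^T,\,X^T),&
 \rho&:\ \big(Y,\,X^{-1}(1-Y)\big).
\end{align*}
On the parameters,
\[
 r_j:\ b_j'=b_j^{-1},\ b_{j\pm1}'=b_jb_{j\pm1};\qquad \rho:\ b_j'=b_{j+2};\qquad w_1:\ b_j'=b_{3-j}^{-1}.
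\]
In these variables $\pi$ sends $(X,Y;b_0,\dots,b_4)$ to
\[
 \big(b_2Y,\ b_0^{-1}X^{-1}(1-Y/b_3);\ (b_2b_3)^{-1},\,b_2,\,b_0b_3b_4,\,b_0^{-1},\,b_0b_1b_2b_3\big).
\]
Hence
\begin{equation}\label{piword}
 \pi=r_0\rho\,r_0r_3.
\end{equation}
In particular, $\rho$ preserves the spectrum of $K$.

\begin{lemma}\label{lem:A4}
The maps $r_0,\dots,r_4,\rho,w_1$ give a faithful action of $W(A_4^{(1)})\rtimes\mathrm{Aut}(A_4^{(1)})$.
\end{lemma}
\begin{proof}
The formulas on the $b_j$ give the standard faithful action of this group, so it suffices to check the relations on $(X,Y)$. Define $X_k$ by $X_1=X$, $X_2=Y$ and $X_{k-1}X_{k+1}=1-X_k$. Then $\rho^k(X,Y)=(X_{k+1},X_{k+2})$. Solving the recursion gives
\[
 X_4=(XY)^{-1}(X+Y-1),\qquad X_{-1}=(XY)X_4(XY)^{-1},\qquad X_{-2}=gX_3g^{-1},
\]
where $g=(1-X)(1-Y)Y^{-1}$. The matrix $g(1-X_3)=XY(1-X_4)X_4$ therefore conjugates $(X_3,X_4)$ to $(X_{-2},X_{-1})$. Thus $\rho^5=1$.

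The table gives $\rho r_j=r_{j-2}\rho$ for $j=0,2,3$. For $j=3$ the two sides differ by conjugation with a function of $Y$. To treat $r_4$, use \eqref{basis} to normalize $Z_0=1$ in \eqref{Z}. Then
\[
 X=(Z_1+Z_2)^{-1}(1+Z_1),\qquad Y=(Z_1+Z_2)^{-1}(Z_2-b_4^{-1}),
\]
and so
\begin{align*}
 X_3&=(1+Z_1)^{-1}(Z_1+b_4^{-1}),\\
 X_4&=(1-b_4^{-1})(Z_2-b_4^{-1})^{-1}(Z_1+Z_2)(1+Z_1)^{-1}.
\end{align*}
Inverting $Z_1$, $Z_2$ and $b_4$ multiplies $X_3$ by $b_4$ and fixes $X_4$. Hence $\rho^2r_4=r_0\rho^2$, which gives $\rho r_j=r_{j-2}\rho$ for $j=4$. The case $j=1$ now follows from $\rho^5=1$.

Clearly $r_0^2=1$ and $r_0r_3=r_3r_0$. Both $r_0$ and $r_1$ multiply $X$ by a monomial in the $b_j$, and both fix $b_0b_1^{-1}X^3$ and $(1-X/b_1)Y$. Since $(r_0r_1)^3$ fixes the parameters, it fixes $X$ and then $Y$. Conjugation by $\rho$ gives all the Coxeter relations. Finally, the table shows that $w_1\rho=\rho^{-1}w_1$ and $w_1r_0=r_3w_1$.
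\end{proof}

The reflection $r_0$ moves the zeros of $\det\cA$ off their $p$-orbits, so Lemma \ref{lem:words} does not extend to it. We compute its relation with $\si_0$ directly.

\begin{lemma}\label{lem:commute}
We have $r_0\si_0=\si_0r_0$.
\end{lemma}
\begin{proof}
Put $u=u_3$, $v=v_0$ and $\ang M=vMu$. Then $YXu=\ka_1XYu$ and $vYX=\ka_mvXY$, so $\ang{XY}=\ang{YX}=0$. Let
\[
 \ell_1=1-b_0X-Y,\qquad \ell_2=1-X-Y/b_3.
\]
The recursions \eqref{data} give
\begin{gather*}
 u_1=u_2=\frac{t_3}{t_2}Yu,\quad u_0=\frac{t_1t_3}{t_2^2}XYu,\quad
 v_1=v_2=\frac{t_1}{t_2}vX,\quad v_3=\frac{t_1t_3}{t_2^2}vXY,\\
 \xi_2=t_3(1-b_0X)u,\quad \xi_1=-t_3\ell_1u,\quad
 \xi_0=\frac{t_1t_3}{t_2}Yu+\frac{t_2t_3}{t_1}X^{-1}\ell_1u,\\
 \eta_0=-\frac{pCt_1t_3}{t_2^2}vYX,\quad \eta_1=-t_1v(1-Y/b_3),\quad \eta_2=t_1v\ell_2.
\end{gather*}
Define $\Theta$ by $\theta_1=t_1t_3(\Theta+b_0\ang X)$. Then $\tth_0=t_1t_3\Theta_0$ and $\tth_2=t_1t_3\Theta_2$, where
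\[
 \Theta_0=\Theta+\ang{(1-Y)(1-Y/b_3)}-\frac{\ang{YXY}}{b_1b_3},\qquad
 \Theta_2=\Theta+\ang{1-Y/b_3}.
\]
The condition $\theta_3=\varepsilon\tth_0$, which determines $\Theta$, becomes
\[
 \Theta+\ang{(1+b_0)X-b_0X^2+b_0b_2XYX}=\varepsilon\Theta_0.
\]
Introduce the matrices
\[
 P=\frac{\ell_1u\,vX}{\Theta+b_0\ang X},\qquad Q=\frac{Yu\,v\ell_2}{\Theta_2},\qquad S=\frac{XYu\,vYX}{\Theta_0}.
\]
By \eqref{sigma0} for $i=1,3$ and \eqref{inverse} for $i=2$, we have $\si_0(X,Y)=(\hat Z^{-1}\hat X,\hat Z^{-1}\hat Y)$, where
\[
 \hat X=X+P+\frac{S}{b_1b_3},\qquad \hat Y=Y-Q-p^2b_0b_2S,\qquad \hat Z=1+P-Q.
\]

Mark by $*$ the same quantities at the image point under $r_0$. Of the entries that occur above, only $(X,b_0,b_1)$ changes, to $(b_0X,b_0^{-1},b_0b_1)$. We may keep $u$ and $v$. The equations for $\Theta$, $\Theta_0$ and $\Theta_2$ are invariant, so these scalars are unchanged. With $d=\Theta+\ang X$ we obtain
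\[
 P^*=\frac{b_0(1-X-Y)u\,vX}{d},\qquad Q^*=\frac{Yu\,v(1-b_0X-Y/b_3)}{\Theta_2},\qquad S^*=b_0^2S.
\]
Let $\Gamma=1+(b_0-1)d^{-1}u\,vX$. Its determinant is $(\Theta+b_0\ang X)/d$, so it is invertible at a general point. Using $\ang{YX}=0$ and $\ang{\ell_2}=\Theta_2-d$, we find
\[
 P\Gamma=d^{-1}\ell_1u\,vX,\qquad Q\Gamma=Q^*+(b_0-1)d^{-1}Yu\,vX,\qquad S\Gamma=S.
\]
Combine these with the identities
\[
 (b_0-1)X+\ell_1=1-X-Y,\qquad (b_0-1)(1-Y)+\ell_1=b_0(1-X-Y).
\]
The result is
\[
 \hat X^*=b_0\hat X\Gamma,\qquad \hat Y^*=\hat Y\Gamma,\qquad \hat Z^*=\hat Z\Gamma.
\]
So $\si_0r_0(X,Y)$ and $r_0\si_0(X,Y)$ are conjugate by $\Gamma$. The two maps also agree on the parameters, since $r_0$ fixes $p$.
\end{proof}

By \S\ref{sec:proof12} and Lemma \ref{lem:commute}, $\si_0$ commutes with $r_0,r_1,r_2,r_4,\pi$ and $w_1$. It therefore commutes with $r_3=w_1r_0w_1$ and, by \eqref{piword}, with $\rho$. The other $\si_a$ only relabel the eigenvalues, so they commute with $r_j$ and $\rho$ as well.

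This gives an action of the group in Theorem \ref{thm:full}, and by \eqref{piword} it contains the group of Theorem \ref{thm:odd}. An element that fixes all $b_j$ lies in $W(A_{m-1}^{(1)})$, which acts faithfully on the $\ka_a$. Hence the action is faithful.

\section{Lax pairs of $q$P$^{(N,m)}(A_6^{(1)})$ and $q$P$^{(N,m)}(A_4^{(1)})$}\label{sec:lax}
We now prove Theorem \ref{thm:lax}. The compatibility condition of \eqref{laxpair} is $\overline\cA(px)\overline D(x)=\overline D(px)\cA(x)$. Since $\overline t_i=pt_i$, it is equivalent to
\begin{equation}\label{refactor}
 DL_n\cdots L_1=L(\overline F_n,t_n)\cdots L(\overline F_1,t_1)\,\overline D.
\end{equation}
If \eqref{system} holds, then \eqref{step} for $i=n,\dots,1$ gives $H_0=\overline{\bF}^{\,-1}$ and \eqref{refactor}.

Conversely, assume \eqref{refactor}, and suppose that \eqref{Hform} holds for the indices greater than $i$. Using \eqref{step} and cancelling, we get
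\[
 D(H_i,C_i^{-1})L_i\cdots L_1=L(\overline F_i,t_i)\cdots L(\overline F_1,t_1)\,\overline D.
\]
At $x=t_i$, the factors with index less than $i$ are invertible. By \eqref{rank}, the images of the two sides are the column spaces of
\[
 \begin{pmatrix}t_iH_iF_i-C_i\\C_i^{-1}F_i\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}\overline F_i\\1\end{pmatrix}.
\]
Their equality is \eqref{Hform} for the index $i$. Descending induction gives \eqref{system}.

An element that fixes $p$ is a word containing $w_1$ an even number of times. The last assertion of the theorem therefore follows from Lemmas \ref{lem:old} and \ref{lem:sigma}.

\section{Concluding remarks}\label{sec:end}
The matrix systems \eqref{system} retain the symmetry groups of \cite{N1,N2} and have Lax pairs of the same shape as in \cite{N1}. In addition, their conserved eigenvalues $\ka_a$ serve as the independent variables of $m-1$ further commuting evolutions, each with a Lax pair.

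Theorem \ref{thm:full} suggests that every symmetry group in Sakai's multiplicative list has a matrix realization commuting with $W(A_{m-1}^{(1)})$. We have proved this only for the surface types $A_6^{(1)}$ and $A_4^{(1)}$. We have also assumed that $K$ has distinct eigenvalues. It remains to determine which shifts \eqref{kappashift} survive when eigenvalues coincide, and to compare the resulting systems with those of \cite{K2}.

\end{document}
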